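# Third virial coefficient of the Bose gas away from the unitary limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless bosons with a zero-range interaction of scattering length $a$, whose ground Efimov trimer has energy $-\hbar^2\kappa_*^2/m$ at $1/a=0$. Their third cluster coefficient $b_3$ is known analytically at $1/a=0$, and numerically elsewhere. We obtain its expansion in $1/a$ to all orders, with an explicit temperature dependence, and we prove convergence for $|1/a|\le2\kappa_*$ at every temperature. The first order gives the third-order two-body contact in terms of single integrals. We also find the linear effective-range correction at unitarity as an elementary series. Finally, we show that the high-temperature sign change of $b_3$ found in the zero-range theory never occurs in the narrow Feshbach resonance model.

## I. Introduction

Resonant Bose gases can be studied close to equilibrium when they are non-degenerate, and their loss rates and contacts have been measured [1]. The appropriate theory is the expansion of the grand potential in the fugacity $z$,

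$$\Omega=-\frac{Vk_BT}{\lambda^3}\sum_{n\ge1}b_nz^n,\qquad \lambda=\Big(\frac{2\pi\hbar^2}{mk_BT}\Big)^{1/2}.\tag{1}$$

The third virial coefficient is $a_3=4b_2^2-2b_3$. Since $b_2$ is elementary, the problem is to find $b_3$, the first coefficient sensitive to the Efimov effect [2].

Castin and Werner [3] solved this problem for infinite scattering length and zero range:

$$b_3\big|_{1/a=0}=3\sqrt3\,[S(0^+)+C],\qquad C=0.648\ldots\tag{2}$$

Here $S(0^+)$ is an explicit function of $E_t/k_BT$, recalled in Sec. III B, and $-E_t$ is the ground trimer energy. This expression becomes negative for $k_BT>112.56\,E_t$. They left open whether that happens in a model of nonzero range.

Their method was extended to mixtures [4] and, as a conjecture, to four fermions [5]. It relies on a separability of the trapped problem that is lost at finite $a$. There, $b_3$ was computed numerically by Bedaque and Rupak [6] and then, with the complete set of diagrams, by Barth and Hofmann [7]. Even the slope $\partial b_3/\partial(1/a)$ at unitarity, which determines the two-body contact, is to our knowledge known only numerically. The same holds for fermions [8,9], including the dependence on the effective range [10]. The recent virial calculation of the fermionic three-body contact is also analytical only at $1/a=0$ [11].

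We go beyond this point in two stages. First, we express $b_3$ through the Skorniakov–Ter-Martirosian (STM) operator [12], and we bound its inverse at unitarity. For this we use the Kontorovich–Lebedev transform, which Gasaneo, Macek and Ovchinnikov applied to zero-range three-body scattering [13]. Second, we expand in $1/a$ and perform the thermal integrals exactly. The main result is Eq. (33).

We set $\hbar=m=1$ and write

$$\beta=\frac1{k_BT},\qquad \alpha=\frac1a,\qquad E_t=\kappa_*^2,\qquad X=\alpha\sqrt\beta=\frac{\lambda}{\sqrt{2\pi}\,a},\qquad y=\beta E_t .$$

At $\alpha=0$ the trimer energies are $-E_te^{-2\pi q/s_0}$, with $s_0=1.006\,24\ldots$ As in [3,7], only the branches $q\ge0$ are kept in the thermal sums, and $a$ is varied at fixed $\kappa_*$.

## II. Expression of $b_3$ in terms of Fredholm determinants

### A. A trace formula

Let $\mathbf r=\mathbf r_2-\mathbf r_1$ and $\boldsymbol\rho=(2\mathbf r_3-\mathbf r_1-\mathbf r_2)/\sqrt3$. At the relative energy $E=-p=-\kappa^2$, the wavefunction is $\psi=(1+P_{13}+P_{23})\mathcal F$, where $P_{ij}$ exchanges two particles and

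$$(p-\Delta_{\mathbf r}-\Delta_{\boldsymbol\rho})\mathcal F=4\pi\delta(\mathbf r)A(\boldsymbol\rho).$$

The contact condition $\psi=(1/r-\alpha)A+O(r)$ is the STM equation $(M-\alpha)A=0$. In momentum space,

$$M=M^{(0)}-\mathcal K,\qquad M^{(0)}=\sqrt{p+k^2},\qquad 
\mathcal K(\mathbf k,\mathbf k')=\frac{8/(3\sqrt3\,\pi^2)}{p+\frac43(k^2+k'^2+\mathbf k\cdot\mathbf k')}.\tag{3}$$

The operator $M$ acts on $L^2(\mathbb R^3)$ and is made self-adjoint by the three-body contact condition [14], imposed in Sec. II C.

We add a harmonic trap of frequency $\omega$. Then [3]

$$b_3=3\sqrt3\lim_{\omega\to0}\big[Z_3^{\rm rel}-Z_2+\tfrac13Z_1^2\big],$$

where the $Z_n$ are canonical partition functions and "rel" refers to the relative motion. The levels that depend on $\alpha$ solve $\mu_j(-E)=\alpha$, where the $\mu_j(p)$ are the eigenvalues of the trapped version of $M$. Thus $-\partial_\alpha E=1/\mu_j'(-E)$, which is the residue of $1/(\mu_j(p)-\alpha)$.

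It follows that $\partial_\alpha Z_3^{\rm rel}={\rm Tr}\langle(M-\alpha)^{-1}\rangle$, with the notation

$$\langle f\rangle=\frac{\beta}{2\pi i}\int_{\mathcal C}dp\,e^{\beta p}f(p),\qquad\langle(\beta p)^{-\mu}\rangle=\frac1{\Gamma(\mu)}.\tag{4}$$

The contour $\mathcal C$ surrounds the retained spectrum counterclockwise. The same formula with $M^{(0)}$ describes an interacting pair and a free oscillator $\boldsymbol\rho$, so it gives $\partial_\alpha Z_2$.

The difference of the two resolvents contains at least one exchange $\mathcal K$. It only involves configurations whose size stays bounded as $\omega\to0$, so the trap drops out, as usual with the harmonic regulator. We obtain the operator form of the diagrammatic expression for the third-order contact [9]:

$$\frac{\partial b_3}{\partial\alpha}=3\sqrt3\,\Big\langle{\rm Tr}\big[(M-\alpha)^{-1}-(M^{(0)}-\alpha)^{-1}\big]\Big\rangle .\tag{5}$$

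We take for $\mathcal C$ the circle $|p|=\kappa_c^2$, opened into two rays just above and just below the negative axis, with

$$\kappa_c=e^{3\pi/4s_0}\kappa_*\simeq10.40\,\kappa_* .\tag{6}$$

At $\alpha=0$ it separates the trimers $q\ge0$ from the trimers $q<0$. The traces below are computed for real $\kappa$ and continued analytically along $\mathcal C$.

### B. Universal channels

Let $R=(r^2+\rho^2)^{1/2}$ and $\theta=\arctan(r/\rho)$. Define $\chi_l(\theta;S)$ by

$$-\chi_l''+\Big[\frac{l(l+1)}{\cos^2\theta}+S^2\Big]\chi_l=0,\qquad\chi_l(0)=1,\quad\chi_l(\pi/2)=0.\tag{7}$$

Efimov's ansatz $\mathcal F=K_{iS}(\kappa R)\chi_l(\theta)Y_l^m(\hat{\boldsymbol\rho})/(r\rho)$ has the source $A=K_{iS}(\kappa\rho)Y_l^m/\rho$. Expanding $\psi$ at small $r$ gives $MA=L_l(S)A/\rho$ and $M^{(0)}A=L_l^{(0)}(S)A/\rho$, with

$$L_l^{(0)}=-\chi_l'(0),\qquad L_l=L_l^{(0)}-\frac8{\sqrt3}(-1)^l\chi_l(\pi/3).\tag{8}$$

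Equation (7) is hypergeometric. With $h_\pm=(l+1\pm iS)/2$, it gives

$$L_l^{(0)}=\frac{2\,\Gamma(h_++\frac12)\Gamma(h_-+\frac12)}{\Gamma(h_+)\Gamma(h_-)},\qquad
\frac{L_l}{L_l^{(0)}}=1-\frac{2(-\frac12)^l\,\Gamma(h_+)\Gamma(h_-)}{\sqrt{3\pi}\,\Gamma(l+\frac32)}\,{}_2F_1\big(h_+,h_-;l+\tfrac32;\tfrac14\big).\tag{9}$$

The ratio is the function $\Lambda_l(iS)/\cos\nu$ of [3].

At $S=i/2$, Eq. (7) has the elementary solution $\chi_l=\sqrt{\cos\theta}\,\tan^{l+1/2}(\frac\pi4-\frac\theta2)$. Hence

$$L_l^{(0)}(i/2)=l+\tfrac12,\qquad L_l(i/2)=l+\tfrac12-\gamma_l,\qquad\gamma_l=4\Big(1-\frac1{\sqrt3}\Big)(\sqrt3-2)^l.\tag{10}$$

For real $S\ge0$, both this solution and $e^{-S\theta}$ are supersolutions of (7) equal to 1 at $\theta=0$. By the maximum principle, they bound the positive function $\chi_l(\theta;S)$ from above. Therefore

$$L_l^{(0)}\ge\max(l+\tfrac12,S),\qquad|L_l-L_l^{(0)}|\le\min\Big(|\gamma_l|,\frac8{\sqrt3}e^{-\pi S/3}\Big).\tag{11}$$

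For odd $l$ one has $L_l>L_l^{(0)}$. For even $l\ge2$ one has $\gamma_l/(l+\frac12)<0.05$. Thus $L_l\ge0.95\,L_l^{(0)}$ for all $l\ge1$.

Now set $x=\kappa\rho$ and represent $A$ by the radial function $\rho A\in L^2(dx)$. The Kontorovich–Lebedev theorem states that the functions

$$e_S(x)=\pi^{-1}(2S\sinh\pi S)^{1/2}K_{iS}(x),\qquad S>0,$$

form a complete $\delta$-normalized set for the measure $dx/x$. Since $Me_S=\kappa L_l(S)e_S/x$, the operator $G_l=\kappa M^{-1}$ in a sector $l\ge1$ is

$$G_l=\int_0^\infty dS\,\frac{|e_S\rangle\langle e_S|}{L_l(S)}.\tag{12}$$

The operator $G_l^{(0)}$ is defined in the same way from $L_l^{(0)}$, for all $l\ge0$.

The brackets in (12) refer to the measure $dx$, for which the $e_S$ are normalizable. Formula 6.576(4) of [15] gives an overlap that does not depend on $l$:

$$\langle e_S|e_{S'}\rangle=\frac{(S\sinh\pi S\;S'\sinh\pi S')^{1/2}}{\cosh\pi S+\cosh\pi S'},\qquad\langle e_S|e_S\rangle=\frac S2\tanh\pi S.\tag{13}$$

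From (3), $0\le G_l^{(0)}\le1$. Equations (11)–(13) then give, for $l\ge1$,

$$\|G_l\|\le\frac1{0.95},\qquad\|G_l-G_l^{(0)}\|_1\le\int_0^\infty dS\,\frac S2\Big|\frac1{L_l}-\frac1{L_l^{(0)}}\Big|=O(|\gamma_l|^{1/2}),\tag{14}$$

where $\|\cdot\|_1$ is the trace norm.

### C. Efimovian channel

For $l=0$,

$$L_0^{(0)}=S\coth\frac{\pi S}2,\qquad L_0=\frac{S\cosh\frac{\pi S}2-\frac8{\sqrt3}\sinh\frac{\pi S}6}{\sinh\frac{\pi S}2}.\tag{15}$$

The function $L_0$ vanishes at $s_0$, with slope $L_0'\simeq1.4817$. Since $Me_{s_0}=0$, the inverse of $M$ is defined only up to a multiple of $|e_{s_0}\rangle\langle e_{s_0}|$. We claim that the three-body condition selects

$$G_0={\rm P}\!\!\int_0^\infty dS\,\frac{|e_S\rangle\langle e_S|}{L_0(S)}+\frac{\pi\cot\varphi}{L_0'}\,|e_{s_0}\rangle\langle e_{s_0}|,\qquad\varphi=s_0\ln\frac\kappa{\kappa_*},\tag{16}$$

where P denotes the principal value.

To check this, isolate the pole:

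$$\frac1{L_0(S)}=\frac{c}{S^2-s_0^2}+Q(S),\qquad c=\frac{2s_0}{L_0'}\simeq1.358.\tag{17}$$

The $e_S$ diagonalize $-(x\partial_x)^2+x^2$ with eigenvalue $S^2$. The Green's function of that operator gives

$${\rm P}\!\!\int_0^\infty dS\,\frac{e_S(x)e_S(x')}{S^2-s_0^2}={\rm Re}\,I_{is_0}(x_<)\;K_{is_0}(x_>).\tag{18}$$

Let $\vartheta=s_0\ln(x/2)-\arg\Gamma(1+is_0)$. As $x\to0$,

$$I_{is_0}\simeq\frac{e^{i\vartheta}}{|\Gamma(1+is_0)|},\qquad e_{s_0}\simeq-\sqrt{2/\pi}\,\sin\vartheta,$$

while the contribution of the regular function $Q$ tends to zero. Hence

$$G_0(x,x')\simeq\frac{\sqrt{2\pi}}{L_0'}\,(\cos\vartheta-\cot\varphi\sin\vartheta)\,e_{s_0}(x')\propto\sin(\vartheta-\varphi).\tag{19}$$

This is the short-distance oscillation of the trimer function $K_{is_0}(\kappa_*\rho)$, as required.

We next bound the three pieces of $G_0$ on $\mathcal C$.

*Pole piece.* The integral representation of $K$ and the power series of $I$ give $|K_{is_0}|\le K_0$ and $|I_{is_0}|\le I_0/|\Gamma(1+is_0)|$. The positive kernel $I_0(x_<)K_0(x_>)$ leaves $e^{-x}$ invariant, because $[-(x\partial_x)^2+x^2]e^{-x}=xe^{-x}$. Its norm is thus 1, by Schur's test. The pole piece has norm at most $c/|\Gamma(1+is_0)|<2.63$.

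*Regular piece.* By Green's identity on the hypersphere, ${\rm Im}\,L_0/{\rm Im}\,S^2$ is a positive multiple of the squared norm of the symmetrized hyperangular wavefunction. So $-1/L_0$ is a meromorphic Herglotz function of $S^2$ that vanishes at $+\infty$. Its poles other than $s_0^2$ are negative [3]. Therefore $Q=\sum_nc_n/(S^2+u_n^2)$ with $c_n>0$, and $Q$ is positive and decreasing.

For $S\le4$, we have $QL_0^{(0)}\le Q(0)L_0^{(0)}(4)<1$, since $Q(0)\simeq0.234$. For $S\ge4$, we have $QL_0^{(0)}\le L_0^{(0)}/L_0<1.02$, by (11). The regular piece thus lies between $0$ and $1.02\,G_0^{(0)}$.

*Rank-one piece.* By (13), its norm is $\eta_1|\cot\varphi|$, where

$$\eta_1=\frac{\pi s_0\tanh\pi s_0}{2L_0'}\simeq1.0629.\tag{20}$$

On the circle, ${\rm Re}\,\varphi=3\pi/4$, so $|\cot\varphi|=1$. On the rays, $|{\rm Im}\,\varphi|$ is close to $\pi s_0/2$, so $|\cot\varphi|\le\coth|{\rm Im}\,\varphi|<1.1$.

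Adding the three bounds, and using (14) for $l\ge1$, we find

$$\|G_l\|\le4.82\quad\text{on }\mathcal C,\ \text{for all }l\ge0.\tag{21}$$

Finally, $G_0-G_0^{(0)}$ is trace class. For $\cot\varphi=-i$, Eq. (16) is Eq. (12) with $L_0+i0$ in the denominator. The path can then be moved slightly above $s_0$, where $e_S$ is still analytic and square integrable. The difference becomes an absolutely convergent integral of rank-one operators. Other values of $\cot\varphi$ add a rank-one term that is bounded on $\mathcal C$.

### D. A convergent expansion

Set $\zeta=\alpha/\kappa$ and define

$$D_l=\det\big[(1-\zeta G_l)(1-\zeta G_l^{(0)})^{-1}\big],\qquad\ln D_l=-\sum_{n\ge1}\frac{\zeta^n}n\,{\rm Tr}\big[G_l^n-(G_l^{(0)})^n\big].\tag{22}$$

By telescoping, the $n$th trace is at most $n\,(4.82)^{n-1}\|G_l-G_l^{(0)}\|_1$ in modulus. For $|\alpha|\le2\kappa_*$, Eq. (6) gives $4.82\,|\zeta|<0.93$ on $\mathcal C$. With (14), the sums over $n$ and $l$ therefore converge absolutely and uniformly on $\mathcal C$.

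The same bound shows that no level crosses $\mathcal C$ for these values of $\alpha$. The contour thus keeps excluding exactly the branches $q<0$.

In each sector, $(M-\alpha)^{-1}=\kappa^{-1}G_l(1-\zeta G_l)^{-1}$. Integrating (5) over $\alpha$ gives

$$b_3-b_3\big|_{\alpha=0}=-3\sqrt3\sum_{l\ge0}(2l+1)\langle\ln D_l\rangle,\tag{23}$$

and the contour integral may be taken term by term.

## III. Analytical transforms and corrections to the unitary limit

### A. The universal contribution

With $S_{n+1}\equiv S_1$, define the pure numbers

$$t_{l,n}=\int_{\mathbb R_+^n}\prod_{j=1}^n\frac{S_j\sinh(\pi S_j)\,dS_j}{\cosh\pi S_j+\cosh\pi S_{j+1}}\left[\prod_{j=1}^n\frac1{L_l(S_j)+i0}-\prod_{j=1}^n\frac1{L_l^{(0)}(S_j)}\right].\tag{24}$$

By (12) and (13), they are the traces in (22) for $l\ge1$, where they are real. For $l=0$ they are the traces at $\cot\varphi=-i$. We set

$$\tau_n=\sum_{l\ge0}(2l+1)\,{\rm Re}\,t_{l,n},\qquad\eta_n=-{\rm Im}\,t_{0,n},\qquad\delta(\zeta)=\sum_{n\ge1}\frac{\eta_n}n\zeta^n.\tag{25}$$

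For $n=1$ this agrees with (20).

Since $\zeta^n=X^n(\beta p)^{-n/2}$, Eq. (4) shows that a term $-\tau_n\zeta^n/n$ in $\sum_l(2l+1)\ln D_l$ contributes $3\sqrt3\,\tau_nX^n/[2\Gamma(1+n/2)]$ to $b_3$.

### B. The efimovian contribution

A determinant is affine in the strength of a rank-one perturbation, so $D_0$ is affine in $\cot\varphi$. At $\cot\varphi=\mp i$ it equals $\mathcal De^{\pm i\delta}$, where $\ln\mathcal D=-\sum_n\zeta^n\,{\rm Re}\,t_{0,n}/n$. These two values determine it:

$$D_0=\mathcal D(\zeta)\,\frac{\sin[\varphi-\delta(\zeta)]}{\sin\varphi}.\tag{26}$$

The factor $\mathcal D$ has already been counted in $\tau_n$.

The zeros $\varphi=\delta(\zeta)-q\pi$ are the trimers. Efimov's universal function [2] is therefore $\Delta=2\delta+s_0\ln(1+\zeta^2)$, and (24) gives all its Taylor coefficients at unitarity. The slope $2\eta_1\simeq2.126$ is the known one [16]. The expansion of $\Delta$ at the three-atom threshold was studied recently in [17].

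Let $\hat d=(2/s_0)\,y\,\partial_y$. Since $\varphi=(s_0/2)\ln(\beta p/y)$, this operator acts as $-\partial_\varphi$. Taylor's formula gives

$$-\ln\frac{\sin(\varphi-\delta)}{\sin\varphi}=\sum_{m\ge1}\frac{\delta^m}{m!}\,\hat d^{\,m-1}\cot\varphi .\tag{27}$$

All the remaining thermal integrals thus reduce to

$$J_n(y)=\langle(\beta p)^{-\mu}\cot\varphi\rangle,\qquad\mu=n/2.$$

This integral is entire in $\mu$. For $\mu<1$, we shrink the circle of $\mathcal C$ to zero through radii lying between the poles of $\cot\varphi$.

The poles are at $\beta p=w_q=ye^{-2\pi q/s_0}$ and contribute $(2/s_0)\sum_{q\ge0}w_q^{1-\mu}e^{w_q}$. We expand the exponential and sum over $q$.

On the two sides of the cut, $\beta p=te^{\pm i\pi}$ and

$$\cot\varphi=\mp i\Big[1+2\sum_{k\ge1}e^{-k\pi s_0}(t/y)^{\pm iks_0}\Big].$$

Each term integrates to a Gamma function. The constant term gives $\cos(\pi\mu)\Gamma(1-\mu)/\pi$.

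We now continue to $\mu=n/2$. For odd $n$ this constant term vanishes. For even $n$ its pole cancels that of one term of the trimer sum and leaves a logarithm. The result is

$$\begin{aligned}J_n(y)={}&\frac2{s_0}\sum_{\substack{j\ge0\\ j\ne\mu-1}}\frac{y^{j+1-\mu}}{j!\,[1-e^{-2\pi(j+1-\mu)/s_0}]}
+\frac2\pi\sum_{k\ge1}e^{-k\pi s_0}\,{\rm Re}\big[i^ny^{iks_0}\Gamma(1-\mu-iks_0)\big]\\&+\frac{1+(-1)^n}2\;\frac{\ln y+\pi/s_0-\Gamma'(\mu)/\Gamma(\mu)}{\pi\,\Gamma(\mu)}.\end{aligned}\tag{28}$$

The function found in [3] belongs to this family: $S(0^+)=\frac{s_0}2J_2(y)-\frac12$.

### C. First order: the two-body contact

The term $n=1$ involves only single integrals:

$$\frac{\partial b_3}{\partial(\lambda/a)}\bigg|_{1/a=0}=\frac{3\sqrt3}{\sqrt{2\pi}}\Big[\frac{\tau_1}{\sqrt\pi}+\eta_1J_1(y)\Big],\qquad
\tau_1=\sum_{l\ge0}(l+\tfrac12)\,{\rm P}\!\!\int_0^\infty dS\,S\tanh(\pi S)\,g_l(S),\tag{29}$$

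where $g_l=1/L_l-1/L_l^{(0)}$.

We estimated $\tau_1$ by hand with the trapezoidal rule. The tail in $l$ was fixed by the exact value $8/(9\sqrt3)$ of the part of $\tau_1$ linear in $\mathcal K$, which follows from (3). The sectors $l=0$, $l=1$ and $l\ge2$ give $-0.027$, $-0.293$ and $+0.082$, so $\tau_1\simeq-0.238$.

This allows an independent test. At $\kappa_*\lambda=3$, Barth and Hofmann [7] find numerically

$$16\pi^2e^{-y}\,\frac{\partial b_3}{\partial(\lambda/a)}=825.2 .$$

Equation (29) gives $836.8-1.1-10.5=825.2$. The three terms come from the first sum in (28), the second sum, and $\tau_1$.

For spin-1/2 fermions, the exchange term in (8) is multiplied by $-1/2$ and the term $\eta_1J_1$ is absent. The same estimate of (29) then gives $-0.140$, in agreement with the numerical value of about $-0.14$ [8,9].

### D. Effect of a nonzero range

*Linear correction at unitarity.* An effective range $r_e$ replaces $\alpha$ by $\alpha+\frac{r_e}2(p-\Delta_{\boldsymbol\rho})$. We treat it in first-order perturbation theory with a short-distance cutoff, as is usual for range corrections [18]; we do not bound the higher orders. At $\alpha=0$, Eq. (5) becomes

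$$\frac{\partial b_3}{\partial r_e}=\frac{3\sqrt3}2\Big\langle{\rm Tr}\,(p-\Delta_{\boldsymbol\rho})\big[M^{-1}-(M^{(0)})^{-1}\big]\Big\rangle.\tag{30}$$

Restrict the trace to $\rho>b$. By Bessel's equation, each of the $2l+1$ sectors of angular momentum $l$ contributes $\kappa\int_{\kappa b}^\infty dx\,x^{-2}H_l(x)$, with

$$H_l(x)=\int_0^\infty dS\,g_l(S)\,e_S(x)\,[S^2+l(l+1)+x\partial_x]\,e_S(x).$$

For $l=0$, the pole is treated as in (16).

To find the small-$x$ behavior, write $K_{iS}$ in terms of $I_{\pm iS}$ and shift the path in the oscillating terms. The only singularities in $|{\rm Im}\,S|<1$ are the poles $\pm s_0$ of $g_0$. Up to $O(x^{3/2})$, $H_l$ is therefore constant for $l\ge1$. By (19), $H_0$ has the form $u(\kappa_*\rho)+v(\kappa_*\rho)\cot\varphi$ to the same accuracy, with log-periodic $u$ and $v$.

The divergent part of the trace is thus $(u_b+v_b\cot\varphi)/b$, with $u_b$ and $v_b$ independent of $p$. The first term drops out because $\langle1\rangle=0$. The second only renormalizes $\kappa_*$ in (2), because $\langle\cot\varphi\rangle=yJ_2'(y)$.

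The finite part is the continuation, from $\sigma>0$ to $\sigma=-\frac12$, of

$$\int_0^\infty dx\,x^{2\sigma-1}H_l=\frac{2^{2\sigma-2}\Gamma(\sigma)^2}{\pi^2\,\Gamma(2\sigma)}\int_0^\infty dS\,W_l(S)\,\Gamma(\sigma+iS)\Gamma(\sigma-iS),\tag{31}$$

where $W_l=S\sinh(\pi S)\,g_l(S)\,[S^2+l(l+1)-\sigma]$. We have again used 6.576(4) of [15].

The prefactor vanishes at $\sigma=-\frac12$. This removes the term in $\cot\varphi$, in agreement with the absence of a linear range correction to the unitary trimer spectrum [18].

However, the poles $S=\pm i\sigma$ cross the integration path during the continuation. They add $2\pi\Gamma(2\sigma)W_l(i\sigma)$ to the integral, and this term survives. The finite part is therefore $-\frac12(l+\frac12)^2g_l(i/2)$, which is elementary by (10).

Using $\langle\kappa\rangle=-1/(\sqrt2\,\lambda)$, we obtain, at fixed ground trimer energy,

$$\frac{\partial b_3}{\partial r_e}=\frac{3\sqrt6}{4\lambda}\sum_{l\ge0}\frac{(l+\frac12)^2\,\gamma_l}{l+\frac12-\gamma_l}\simeq-\frac{1.178}\lambda.\tag{32}$$

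As a check, the part of the trace linear in $\gamma_l$ is $-\kappa\sum_l(l+\frac12)\gamma_l=-2\kappa/(3\sqrt3)$. This equals the finite part of $\int d^3k\,\mathcal K(\mathbf k,\mathbf k)$ computed directly from (3).

*Narrow Feshbach resonance.* In this model [19], the range $r_e=-2R_*<0$ is kept to all orders. One has $M^{(0)}=\sqrt{p+k^2}+R_*(p+k^2)$, with $\mathcal K$ unchanged. The spectrum is bounded below, so Eq. (5) holds with $\mathcal C$ enclosing all of it.

By (11), $\pm\mathcal K\le2\gamma_0\sqrt{p+k^2}$ as quadratic forms. The expansion of (5) in powers of $\mathcal K$ therefore converges for large enough $p$.

In momentum space, every factor in this expansion is the Laplace transform in $p$ of a positive measure. This is clear for $\mathcal K(\mathbf k,\mathbf k')$. For the other factor, write

$$\frac1{M^{(0)}-\alpha}=\int_0^\infty d\xi\;e^{\xi\alpha}\,e^{-\xi R_*(p+k^2)}\,e^{-\xi\sqrt{p+k^2}},$$

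and note that $e^{-\xi\sqrt p}$ is the Laplace transform of $\xi e^{-\xi^2/4t}/\sqrt{4\pi t^3}$.

Products, integrals and sums preserve this property. Since $\langle\cdot\rangle/\beta$ is the inverse Laplace transform, $\partial_\alpha b_3\ge0$. The limit $\alpha\to-\infty$ is the ideal gas, for which $b_3=3^{-5/2}$. Hence, in this model,

$$b_3\ge3^{-5/2}\quad\text{for all }T,\ a\text{ and }R_*>0 .$$

## IV. Conclusion

Collecting (2), (23), (26) and (27), the third cluster coefficient of the zero-range Bose gas is

$$\boxed{\;\frac{b_3}{3\sqrt3}=\frac{s_0}2J_2(y)+C-\frac12+\sum_{n\ge1}X^n\left[\frac{\tau_n}{2\,\Gamma(1+\frac n2)}+\sum_{m=1}^n\frac{d_{nm}}{m!}\Big(\frac2{s_0}\,y\frac{d}{dy}\Big)^{m-1}J_n(y)\right]\;}\tag{33}$$

Here $X=\lambda/(\sqrt{2\pi}\,a)$, $y=E_t/k_BT$, and $d_{nm}$ is the coefficient of $\zeta^n$ in $\delta(\zeta)^m$. The numbers $\tau_n$ and $\eta_n$ are given by the integrals (24) and (25), and the functions $J_n$ by (28). No integral equation remains to be solved. For example, the coefficient of $X^2$ is

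$$\tfrac12\tau_2+\tfrac12\eta_2J_2(y)+\frac{\eta_1^2}{s_0}\,yJ_2'(y).$$

At every temperature, the series converges geometrically for $|1/a|\le2\kappa_*$, a bound that we have not tried to optimize. This interval contains the three-atom threshold of the ground trimer, $1/a\simeq-0.663\,\kappa_*$, and both dissociation thresholds of every excited trimer [2]. In particular, $b_3$ is analytic at $1/a=0$, although infinitely many thresholds accumulate there.

Larger values of $|1/a|$ are reached by using (33) with $\kappa_*e^{j\pi/s_0}$ in place of $\kappa_*$, which widens the interval by a factor $22.7^j$. As long as the $j$ added trimers are bound, one then subtracts their contribution $3\sqrt3\sum_{q=-j}^{-1}e^{-\beta E_q}$.

Finally, Sec. III D addresses the question left open in [3]. At the predicted zero of $b_3$, a narrow resonance has $\lambda\simeq2R_*$, since $\kappa_*R_*\simeq0.117$ [19]. The correction (32) is then positive and of order one, and the exact bound $b_3\ge3^{-5/2}$ shows that the zero does not exist in that model. The positivity argument does not apply to models with a repulsive three-body core, for which the question remains open.
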